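\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title{\bf Positivity of the Mass of Self-Gravitating Quantum Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The positive mass theorem assumes a nonnegative energy density, which quantum fields do not have. We prove the theorem for asymptotically flat maximal initial data whose source is the energy density of quantized Dirac, Maxwell and scalar fields, normal ordered with respect to the one-particle Hamiltonians of the curved slice. The geometry need only be regular on a fixed multiple of the Planck length. No symmetry, weak field assumption or bound on the particle number is used. Terms that create pairs carry an ultraviolet cutoff, which may be a fixed fraction of the Planck energy; states without pairs need none. Bray's mass--capacity inequality also holds, up to a correction proportional to the Planck length. For classical Dirac spinors of positive energy and mass $m$, the total mass is positive whenever the scalar curvature is at least $-4m^2$, and on the whole connected component of flat space. Some restriction is necessary: positive energy fermions can produce negative mass at Planckian curvature. Vacuum polarization is not included in the model.
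\end{abstract}

\section{Introduction}

The stability of empty space in general relativity rests on the positive mass theorem \cite{SY,Witten}: an isolated system has total mass $M\ge0$, and only flat space has $M=0$. The theorem needs a hypothesis on the matter. On a maximal slice the hypothesis is that the energy density $\mu$ is nowhere negative. Quantum fields do not satisfy it \cite{EGJ}. It fails for squeezed light, and even for one Dirac electron in a superposition of two states of positive energy \cite{Vollick}.

Without gravity the negative energy is always outweighed by positive energy elsewhere. With gravity this is not evident, because the two are redshifted differently. Positive energy at the bottom of a deep well counts for little at infinity. Our question is whether $M\ge0$ nevertheless.

There are several partial answers; \cite{KS} reviews the energy conditions involved. Penrose, Sorkin and Woolgar \cite{PSW} replaced the pointwise condition by an average along null geodesics. Some negative scalar curvature can be tolerated in an integral or spectral sense, by a conformal argument that goes back to \cite{SY}; see \cite{Wang} for a recent result of this type. The closest work is that of Hafemann, Kontou and Procter \cite{HKP}, who prove a spinorial positive energy theorem under a weakened energy condition and relate it to a time averaged quantum energy inequality. For the Einstein--Dirac system \cite{FSY}, Weinbaum \cite{Weinbaum} showed that static, spherically symmetric solutions of positive frequency have positive mass. In that case $\mu\ge0$ pointwise.

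The general case has two difficulties. Quantum energy inequalities such as \cite{FV} average over time, whereas the mass is computed on one slice, and purely spatial averages can be unbounded below \cite{FHR}. Moreover, the bound has to hold on a curved geometry that depends on the state, and its error must not grow with the volume.

Here we prove such a bound on the slice itself, and obtain a positive mass theorem that assumes no energy condition for the quantum fields. Particles are defined by the positive spectral subspace of the Dirac operator \emph{of the curved metric}. The corresponding choice for a magnetic field is the one made by Lieb, Siedentop and Solovej \cite{LSS} and by Lieb and Loss \cite{LL}. For $q$ field components the bound reads
\begin{equation}\label{intro}
\int v^2\mu\ \ge\ -\mathrm{const.}\ q\Lambda^2\int|\nabla v|^2 .
\end{equation}
For pair terms $\Lambda$ is the cutoff. For fermions without pairs there is no cutoff, and $\Lambda$ is instead a bound on $|\nabla\log v|$. The gravitational field supplies a positive term $(2\pi G)^{-1}\int|\nabla v|^2$, which wins if $qG\Lambda^2$ is small. Bounds with a right side of this shape are known in two spacetime dimensions \cite{Flanagan} and were proposed along null geodesics in \cite{FK}.

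The results are collected in the table. There $R$ is the scalar curvature, $m$ the fermion mass, and $\ell$ the length below which the geometry is nearly flat.

\begin{center}
\begin{tabular}{l||l|c|}
Matter & Geometry & Mass\\ \hline\hline
Dirac without pairs; Dirac, Maxwell & $\ell\ge C_0\sqrt{qG}$ & $M\ge0$\\
and scalar with cutoff $1/\ell$ & & \\ \hline
Neutral Dirac without pairs, with & $R\ge-4m^2$, or data & $M\ge0$\\
or without the Pauli principle & connected to flat space & \\ \hline
Dirac without pairs, with & Planckian curvature & $M<0$ occurs\\
the Pauli principle & & \\ \hline\hline
\end{tabular}
\end{center}

Several things are left open. Normal ordering discards the energy of the instantaneous vacuum. We therefore prove nothing about the fully renormalized semiclassical Einstein equation, which has instabilities of its own \cite{Horowitz}. The gauge field inside the Dirac operator is classical. Finally, we treat only maximal slices, and we do not compare the energy with the total momentum.

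\section{Basic Definitions}\label{basic}

We set $\hbar=c=1$, so that the Planck length is $\sqrt G$.

The slice $(\Sigma,g)$ is a smooth, connected, oriented, complete three-manifold without boundary. It is asymptotically flat: outside a compact set it consists of finitely many ends, each the exterior of a ball in $\R^3$, on which
\[
\partial^\beta(g_{ij}-\delta_{ij})=O(r^{-\tau-|\beta|})\quad\text{for all }\beta\text{ and some }\tau>1/2,
\]
and $R$ is integrable. We single out one end. Its ADM mass is
\[
M=\frac1{16\pi G}\lim_{r\to\infty}\oint_{|x|=r}(\partial_jg_{ij}-\partial_ig_{jj})\,n^i .
\]

Let $\D$ be the space of real $h\in L^6(\Sigma)$ with $\nabla h\in L^2$. It is the completion of $C_c^\infty$ in the norm $\|\nabla h\|$, and the Sobolev inequality $\|h\|_6\le C\|\nabla h\|$ holds on it. Fix a smooth $h_0$, $0\le h_0\le1$, which equals $1$ far out in the chosen end and $0$ far out in the others. Put
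\begin{equation}\label{forms}
\E_a(h)=\int\big(a|\nabla h|^2+Rh^2\big),\qquad
\mathcal C=\frac1{2\pi}\min_{h\in h_0+\D}\int|\nabla h|^2 .
\end{equation}
The capacity $\mathcal C$ is positive if there are at least two ends. Bray \cite{Bray} proved that $GM\ge\mathcal C$ when $R\ge0$, with equality for the Schwarzschild metric.

\medskip\noindent\emph{Fermions.}
Fix a spin structure and a Hermitian bundle with a smooth unitary connection, the gauge field. Let $D=-i\sum_k\sigma_k\nabla_k$ be the Dirac operator on two-component spinors with values in this bundle. For $m\ge0$,
\begin{equation}\label{dirac}
H=\begin{pmatrix}m&D\\ D&-m\end{pmatrix},\qquad H^2=D^2+m^2,\qquad
D^2=\nabla^*\nabla+\tfrac14R+\sigma\cdot B .
\end{equation}
The charge is absorbed in $B$, and $b$ denotes the supremum of the norm of $\sigma\cdot B$.

\medskip\noindent\emph{Bosons.}
The Maxwell field is described by $\Phi=(E+iB)/\sqrt2$, and a minimally coupled scalar field of mass $m'$ by $\Phi=(\dot\varphi,\nabla\varphi,m'\varphi)$. In both cases the energy density is $|\Phi|^2$. The one-particle Hamiltonians are, respectively,
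\[
X=\operatorname{curl}\qquad\text{and}\qquad X(p,w,s)=i(\dv w-m's,\ \nabla p,\ m'p).
\]
From now on $X$ is any finite direct sum of such operators. On the orthogonal complement of its kernel, $X^2$ agrees with the Hodge Laplacian plus the squared masses. The number $q$ is the total rank of the bundles on which $H$ and $X$ act.

\medskip
Let $Y$ stand for $H$ or $X$. All powers of $Y$ are essentially self-adjoint on $C_c^\infty$ \cite{Chernoff}. We write
\[
P^+=1_{[0,\infty)}(Y),\qquad P^-=1-P^+,\qquad Y_\pm=|Y|P^\pm,\qquad \Pi_\Lambda=1_{I_\Lambda}(Y),
\]
where $I_\Lambda=[-\Lambda,\Lambda]$ for $H$ and $I_\Lambda=[-\Lambda,\Lambda]\setminus\{0\}$ for $X$.

A state of the Dirac field $\Psi$ enters only through the self-adjoint operator $\Gamma$ with kernel $\langle:\!\Psi^*(y)\Psi(x)\!:\rangle$. We always assume that $(1+|H|)\Gamma(1+|H|)$ is trace class. The Pauli principle and the energy density are
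\begin{equation}\label{pauli}
-P^-\le\Gamma\le P^+,
\end{equation}
\begin{equation}\label{mu}
\mu_\Gamma(x)=\re\tr\,(H\Gamma)(x,x).
\end{equation}
Formula (\ref{mu}) is the normal component of the Dirac stress tensor, with the time derivative eliminated by the Dirac equation. We call $\Gamma$ \emph{pair-free} if it commutes with $P^+$, and \emph{cut off at $\Lambda$} if $\Gamma=\Pi_\Lambda\Gamma\Pi_\Lambda$.

A state of the Bose fields enters through the self-adjoint operator $Z$ with kernel $\langle:\!\Phi^*(y)\Phi(x)\!:\rangle$. We assume it is trace class, and put $\mu_Z(x)=\tr Z(x,x)$. If the modes in $I_\Lambda$ are quantized, the two orderings $\langle\Phi^*\Phi\rangle$ and $\langle\Phi\Phi^*\rangle$ are nonnegative operators, so that
\begin{equation}\label{bose}
Z+X_-\Pi_\Lambda\ge0\qquad\text{and}\qquad Z+X_+\Pi_\Lambda\ge0 .
\end{equation}
We say that $Z$ is \emph{cut off at $\Lambda$} if (\ref{bose}) holds. This allows any classical part of $\Phi$, such as a Coulomb field.

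With second fundamental form $K$, and additional classical matter of density $\mu_0\ge0$, the Hamiltonian constraint is
\[
R-|K|^2+(\tr K)^2=16\pi G\,(\mu_\Gamma+\mu_Z+\mu_0).
\]
On a maximal slice $\tr K=0$, and therefore
\begin{equation}\label{constraint}
R\ \ge\ 16\pi G\,(\mu_\Gamma+\mu_Z).
\end{equation}

Three comments on the model are in order.

(i) Inequality (\ref{constraint}) is the only consequence of Einstein's equations that we use to bound the mass.

(ii) Every fermion state with definite particle number, however correlated, is pair-free, and so is every mixture of such states. Antiparticles are allowed. Boson states with definite particle number have $Z\ge0$, so they satisfy (\ref{bose}) however high their energy.

(iii) We call the data \emph{bounded at scale $\ell$} if the eigenvalues of the Ricci tensor lie in $[-\ell^{-2},\ell^{-2}]$, the injectivity radius is at least $\ell$, and $b\le\ell^{-2}$. Any data with $b<\infty$ are bounded at some scale. The only issue is how this scale compares with the Planck length.

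Our main result is proved in Section \ref{proofmain}.

\begin{thm}[Positive mass for quantum matter]\label{main}
There is a universal constant $C_0$ with the following property. Assume that (\ref{constraint}) holds and that the data are bounded at a scale $\ell$ with
\[
\delta:=C_0\sqrt{qG}/\ell\le1 .
\]
Let $Z$ be cut off at $1/\ell$. Let $\Gamma=\Gamma_1+\Gamma_2$, where both terms satisfy (\ref{pauli}), $\Gamma_1$ is pair-free and $\Gamma_2$ is cut off at $1/\ell$. Then
\begin{equation}\label{mainbound}
GM\ \ge\ (1-\delta/8)\,\mathcal C\ \ge\ 0,
\end{equation}
and $M=0$ only if $(\Sigma,g)$ is Euclidean space.
\end{thm}

The second theorem does not use the Pauli principle. It therefore covers the classical Einstein--Dirac system with positive energy spinors of any amplitude. By \emph{no-pair data} we mean data satisfying (\ref{constraint}) with $Z=0$, $b\le m^2$ and
\[
\Gamma=\gamma_+-\gamma_-,\qquad \gamma_\pm=P^\pm\gamma_\pm P^\pm\ge0 .
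\]
Put $m_*=\sqrt{m^2-b}$, and let $\rho(x)=\tr(\gamma_++\gamma_-)(x,x)$ be the particle density.

\begin{thm}[Positive mass without the Pauli principle]\label{second}
Consider no-pair data for which one of the following holds.

(a) $R\ge-4m_*^2$ everywhere.

(b) They are the endpoint of a family of no-pair data on $\Sigma$, $0\le s\le1$, with $R_0\ge0$, such that $s\mapsto g_s$ is continuous in the uniform norm and $s\mapsto R_s$ is continuous in $L^{3/2}$.

Then $2\Delta u=Ru$ has a unique solution $u\in h_0+\D$. It is positive, and
\begin{equation}\label{secondbound}
M\ \ge\ m_*\int u\rho+\frac{3}{4G}\,\mathcal C .
\end{equation}
Again $M=0$ only for Euclidean space.
\end{thm}

The first term in (\ref{secondbound}) is a redshifted rest mass. For electrons, $b\le m^2$ allows magnetic fields up to $4\times10^{13}$ gauss. For $b=0$, condition (a) allows densities down to $-m^2/4\pi G$, about $-7\times10^{50}\ \mathrm{kg/m^3}$.

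Neither theorem survives without its geometric hypothesis. The following is proved in Appendix \ref{negative}.

\begin{thm}[Negative mass at the Planck scale]\label{third}
For every $G>0$ and $m\ge0$ there are no-pair data on $\R^3$ with $M<0$. They solve both constraint equations with $K=0$. The matter consists of dust at rest and one neutral Dirac field, with $0\le\Gamma\le P^+$ and $\Tr\Gamma\le1$. The data are bounded at scale $c\min\{\sqrt G,1/m\}$, where $c>0$ is universal.
\end{thm}

Thus, for fermions lighter than the Planck mass and fixed $q$, the condition on $\ell$ in Theorem \ref{main} is optimal up to the constant.

\section{Bounding the Negative Energy by a Gradient Term}\label{bounding}

This section proves (\ref{intro}). Einstein's equations play no role in it. The geometry and the gauge field enter only through an upper bound on the local density of states at \emph{high} energy. In particular, zero modes are allowed.

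\begin{thm}[Spatially averaged energy inequality]\label{qei}
Let $\Lambda>0$ and assume, for $H$ and for $X$, that
\begin{equation}\label{dos}
\tr\Pi_\lambda(x,x)\le\nu\lambda^3\qquad\text{for all }x\in\Sigma\text{ and }\lambda\ge\Lambda .
\end{equation}
Let $v\in\D+\R h_0$ be smooth, with $v$ and $\nabla v$ bounded.

(a) If $\Gamma$ satisfies (\ref{pauli}), and $\Gamma$ and $Z$ are cut off at $\Lambda$, then $\int v^2\mu_\Gamma$ and $\int v^2\mu_Z$ are each at least $-24\,\nu\Lambda^2\|\nabla v\|^2$.

(b) If $\Gamma$ satisfies (\ref{pauli}) and is pair-free, and $|\nabla v|\le\Lambda v$, then
\[
\int v^2\mu_\Gamma\ge-32\,\nu\Lambda^2\|\nabla v\|^2 .
\]
\end{thm}

We have to control the matrix elements of $v$ between positive and negative energies. Estimating them one by one would require information near zero energy, which we do not have. Instead we use the fact that $[v,[Y,v]]=0$ for a first order operator. The Thomas--Reiche--Kuhn sum then vanishes, so the transitions across zero are exactly balanced by transitions across the cutoff. This is the mechanism behind Schwinger terms \cite{Schwinger}.

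\begin{lm}[Sum rule]\label{sumrule}
Let $Y$ be $H$ or $X$. Under the assumptions of Theorem \ref{qei}, for every $\lambda\ge\Lambda$, each of the two quantities
\begin{equation}\label{twosums}
\sum_\pm\big\|Y_\mp^{1/2}\,v\,P^\pm\Pi_\lambda\big\|_{\HS}^2,\qquad
\sum_\pm\big\|P^\pm v\,Y_\mp^{1/2}\Pi_\lambda\big\|_{\HS}^2
\end{equation}
is at most $24\,\nu\lambda^2\|\nabla v\|^2$.
\end{lm}

\begin{proof}
We may assume that $\nabla v$ has compact support. Indeed, cutting off the part of $v$ in $\D$ gives functions $v_n\to v$, boundedly and pointwise, with $\nabla v_n\to\nabla v$ in $L^2$. The quantities (\ref{twosums}) are lower semicontinuous under this limit.

The commutator $W=[Y,v]$ is multiplication by an anti-Hermitian matrix of norm at most $|\nabla v|$, and it commutes with $v$. Write $\Pi=\Pi_{2\lambda}$, $\Pi^\perp=1-\Pi$ and
\[
v'=v-\Pi^\perp v\,\Pi^\perp,\qquad W'=[Y,v']=W-\Pi^\perp W\Pi^\perp,\qquad
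n=8\nu\lambda^3\|\nabla v\|^2 .
\]
By (\ref{dos}), $\|\Pi W\|_{\HS}^2\le n$. Hence $\|W'\|_{\HS}^2\le2n$.

Left and right multiplication by $Y$ are commuting self-adjoint operators on the Hilbert--Schmidt class. Denote their joint functional calculus by $\varphi(s,t)\star{}$ (see \cite{BS}), and let $\mm$ be the spectral measure of the vector $W'$:
\[
\mm(I\times J)=\|1_I(Y)\,W'\,1_J(Y)\|_{\HS}^2 .
\]
It is symmetric because $W'$ is anti-Hermitian. Also $\mm(\R^2)\le2n$ and $\mm(I_{2\lambda}\times\R)\le n$.

For $\epsilon>0$ and $P_\epsilon=1_{(-\infty,-\epsilon]}(Y)$ we have
\[
P^+v'P_\epsilon=\int_0^\infty e^{-rY}P^+W'P_\epsilon\,e^{rY}dr=\frac1{s-t}\star P^+W'P_\epsilon .
\]
In (\ref{twosums}) we may replace $v$ by $v'$. Letting $\epsilon\to0$, and using $s+|t|=s-t$ for $t<0\le s$, we find that each of the two quantities is at most
\begin{equation}\label{target}
\int_{\mathcal R}\frac{d\mm}{s-t},\qquad
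\mathcal R=\{(s,t):\ t<0\le s,\ \ s\in I_\lambda\text{ or }t\in I_\lambda\}.
\end{equation}
The part of $\mathcal R$ with $t<-\lambda$ contributes at most $n/\lambda$.

For the remaining part take a real $\theta\in C_c^\infty((-2\lambda,0))$, and let $\theta^{[1]}(s,t)=(\theta(s)-\theta(t))/(s-t)$, with the value $\theta'(s)$ on the diagonal. Since $\theta(Y)\Pi^\perp=0$, Duhamel's formula gives
\[
[\theta(Y),v]=[\theta(Y),v']=\theta^{[1]}\star W' .
\]
The operator $W^*\theta(Y)$ is trace class, because $\theta(Y)$ is smoothing and $W$ is smooth with compact support. Since $\Pi^\perp[\theta(Y),v]\Pi^\perp=0$,
\begin{equation}\label{trk}
\int\theta^{[1]}d\mm=\Tr\big(W'^*[\theta(Y),v]\big)=\Tr\big(W^*[\theta(Y),v]\big)
=\Tr\,[W^*\theta(Y),v]=0 .
\end{equation}
Choose $\theta=-1$ on $[-\lambda,-\epsilon]$ and $\theta'\ge-2/\lambda$ everywhere. Then $\theta^{[1]}\ge-2/\lambda$ everywhere, and $\theta^{[1]}=1/(s-t)$ for $s\ge0$, $-\lambda\le t\le-\epsilon$. By (\ref{trk}) and the symmetry of $\mm$,
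\[
2\int_{s\ge0,\ -\lambda\le t\le-\epsilon}\frac{d\mm}{s-t}\ \le\ \frac2\lambda\,\mm(\R^2)\ \le\ \frac{4n}\lambda .
\]
Let $\epsilon\to0$. Altogether (\ref{target}) is at most $3n/\lambda=24\nu\lambda^2\|\nabla v\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qei}]
(a) Since $v[H,v]$ is anti-Hermitian,
\[
\int v^2\mu_\Gamma=\Tr(vHv\,\Gamma)=\Tr(vH_+v\,\Gamma)-\Tr(vH_-v\,\Gamma).
\]
We have $-P^-\Pi_\Lambda\le\Gamma\le P^+\Pi_\Lambda$. Use the lower bound in the first trace and the upper bound in the second. The result is minus the first quantity in (\ref{twosums}).

For the bosons we compare the two operator orderings, as in \cite{BFG} and \cite[Lemma B.1]{LL}, but we use a different ordering in each spectral subspace. By (\ref{bose}),
\[
\int v^2\mu_Z=\sum_\pm\Tr(P^\pm vZvP^\pm)\ge-\sum_\pm\Tr(P^\pm v\,X_\mp\Pi_\Lambda\,vP^\pm).
\]
This is minus the second quantity in (\ref{twosums}). Lemma \ref{sumrule} proves (a).

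(b) Diagonalize $\Gamma$ in the ranges of $P^+$ and $P^-$. This gives
\begin{equation}\label{diag}
\int v^2\mu_\Gamma=\sum_jn_jJ(\psi_j),\qquad J(\psi)=\re\langle v^2\psi,|H|\psi\rangle ,
\end{equation}
where $0<n_j\le1$ and the $\psi_j$ are orthonormal. Each $\psi_j$ lies in the domain of $H$ and in the range of $P^+$ or of $P^-$. For such a vector $\psi$ in the range of $P^\pm$,
\begin{equation}\label{Jlower}
J(\psi)=\pm\langle v\psi,Hv\psi\rangle\ge-\|H_\mp^{1/2}v\psi\|^2 .
\end{equation}
This cannot be summed as it stands, since there is no cutoff. We create one by following the harmonic extension $\psi_t=e^{-t|H|}\psi$ (compare \cite{CS}) up to $T=1/\Lambda$.

For $t>0$ the localization formula gives
\[
\re\langle v^2\psi_t,H^2\psi_t\rangle=\|Hv\psi_t\|^2-\big\||\nabla v|\psi_t\big\|^2 .
\]
Therefore
\begin{equation}\label{flow}
-\frac d{dt}J(\psi_t)=\|v\dot\psi_t\|^2+\re\langle v^2\psi_t,H^2\psi_t\rangle
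\ge\|v\dot\psi_t\|^2-\big\||\nabla v|\psi_t\big\|^2 .
\end{equation}
From $|\nabla v|\le v/T$ and Schwarz's inequality, for $0\le t\le T$,
\[
\big\||\nabla v|\psi_t\big\|^2\le2\big\||\nabla v|\psi_T\big\|^2+\frac{2(T-t)}{T^2}\int_0^T\|v\dot\psi_{t'}\|^2dt' .
\]
When we integrate (\ref{flow}) over $[0,T]$, the terms with $\dot\psi$ cancel exactly. Thus
\[
J(\psi)\ge J(\psi_T)-2T\big\||\nabla v|\psi_T\big\|^2 .
\]
Apply (\ref{Jlower}) to $\psi_T$ and sum over $j$, using $n_j\le1$:
\[
\int v^2\mu_\Gamma\ge-\sum_\pm\big\|H_\mp^{1/2}vP^\pm e^{-|H|/\Lambda}\big\|_{\HS}^2
-\frac2\Lambda\big\||\nabla v|\,e^{-|H|/\Lambda}\big\|_{\HS}^2 .
\]
Finally,
\[
e^{-2|H|/\Lambda}\le\int_0^\infty2e^{-2y}\,\Pi_{y_*\Lambda}\,dy,\qquad y_*=\max\{y,1\}.
\]
By Lemma \ref{sumrule} and (\ref{dos}), the two error terms together are at most $\nu\Lambda^2\|\nabla v\|^2$ times
\[
\int_0^\infty2e^{-2y}\,(24y_*^2+2y_*^3)\,dy=26+\tfrac{87}{2}e^{-2}<32 .\qedhere
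\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

The plan is to show that $\E_a\ge0$ for a small $a$. Lemma \ref{conformal} in the appendix turns this into a bound on the mass. Theorem \ref{qei}(b) does not apply to all test functions, but it suffices to apply it to the worst one, and that function solves an elliptic equation.

We use two standard variational facts about the forms (\ref{forms}). They rest on $R\in L^1\cap L^\infty$ and $R\to0$ at infinity.

(V1) If $\E_a$ takes a negative value on $\D$, then $-a\Delta+R$ has a lowest eigenvalue in $[\inf R,0)$. The eigenfunction is smooth, bounded, positive and in $H^1\subset\D$.

(V2) If $\E_a$ is \emph{coercive} on $\D$, meaning $\E_a(h)\ge c\|\nabla h\|^2$ with $c>0$, then it has a unique minimizer $h$ on $h_0+\D$. This is the unique solution of $a\Delta h=Rh$ in that class. It is smooth and bounded, and $h-h_0\to0$ at infinity. It is positive because $|h|$ is also a minimizer.

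\begin{lm}[Consequences of bounded geometry]\label{geometry}
There are universal constants $C_1,C_2\ge1$ such that, for data bounded at scale $\ell$ and all $\lambda\ge1/\ell$:

(a) $\tr\Pi_\lambda(x,x)\le C_1q\lambda^3$, for $H$ and for $X$;

(b) every smooth $v>0$ with $|\Delta v|\le\lambda^2v$ satisfies $|\nabla v|\le C_2\lambda v$.
\end{lm}

\begin{proof}
Rescale so that $\lambda=1$ and $\ell\ge1$. In three dimensions the Ricci tensor controls the full curvature.

Let $\mathcal L$ be $D^2\oplus D^2$ in the case of $H$, and the Hodge Laplacian in the case of $X$. Then $\Pi_1\le1_{[0,1]}(\mathcal L)\le e^{1-\mathcal L}$. Moreover $\mathcal L$ is $\nabla^*\nabla$ plus a matrix potential bounded below by $-2$. Kato's inequality \cite{HSU} gives $\tr e^{-\mathcal L}(x,x)\le e^2q\,e^{\Delta}(x,x)$, and the scalar heat kernel is bounded by a universal constant \cite{CLY}. This is (a).

Each point has harmonic coordinates on a ball of universal radius, in which $g$ is uniformly elliptic and bounded in $C^{1,\alpha}$ \cite{Anderson}. Harnack's inequality and the interior $W^{2,p}$ estimate for $\Delta v=Vv$, $|V|\le1$, give (b).
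\end{proof}

We now fix
\[
C_0^2=7680\,\pi\,C_1C_2^2 .
\]
Let $\delta\le a\le6$, and let $v\in\D+\R h_0$ be smooth, bounded and positive, with
\begin{equation}\label{good}
|\Delta v|\le\frac{6}{a\ell^2}\,v .
\end{equation}
By Lemma \ref{geometry}, Theorem \ref{qei} applies with $\nu=C_1q$ and $\Lambda^2=6C_2^2/(a\ell^2)\ge\ell^{-2}$. Note that a state cut off at $1/\ell$ is also cut off at $\Lambda$. The contributions of $\Gamma_1$, $\Gamma_2$ and $Z$ add up to $32+24+24=80$. By (\ref{constraint}),
\[
\int Rv^2\ge-16\pi G\cdot80\,C_1q\,\Lambda^2\|\nabla v\|^2=-\frac{\delta^2}a\|\nabla v\|^2\ge-a\|\nabla v\|^2 .
\]
Hence $\E_a(v)\ge0$ for every such $v$.

Suppose that $\E_\delta$ takes a negative value on $\D$. Since $|R|\le3\ell^{-2}$, the eigenfunction $v$ of (V1) satisfies (\ref{good}) with $a=\delta$. But $\E_\delta(v)<0$, a contradiction. Thus $\E_\delta\ge0$ on $\D$.

Consequently $\E_a$ is coercive on $\D$ for $\delta<a\le6$. Its minimizer on $h_0+\D$, given by (V2), also satisfies (\ref{good}). Hence $\E_a\ge0$ on $h_0+\D$, and letting $a\downarrow\delta$ shows the same for $\E_\delta$. Lemma \ref{conformal}, with $a=\delta$ and $\Theta=0$, gives (\ref{mainbound}) and the case of equality. \qed

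\section{Proof of Theorem \ref{second}}

Without the Pauli principle no error term can be allowed at all. What saves us is that for one particular weight the averaged energy is exactly nonnegative. The reason is that the operator $-2\Delta+R$ appears in the weighted form of (\ref{dirac}). The passage from $H^2$ to $|H|$ is the subordination argument familiar from accretive operators \cite{Kato} and from the inequality of C\'ordoba and C\'ordoba \cite{CC}.

\begin{lm}[A weight with no negative energy]\label{weight}
Consider no-pair data. Let $f>0$ be smooth and bounded, and suppose that $-2\Delta f+Rf=-4\kappa^2f$ with $0\le\kappa\le m_*$. Then
\begin{equation}\label{komar}
\int Rf\ \ge\ 16\pi G\sqrt{m_*^2-\kappa^2}\int f\rho\ \ge\ 0 .
\end{equation}
\end{lm}

\begin{proof}
Write $\omega^2=m_*^2-\kappa^2$ and $\|\psi\|_f^2=\int f|\psi|^2$. For $\psi\in C_c^\infty$, formula (\ref{dirac}) and an integration by parts give
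\[
\re\langle f\psi,H^2\psi\rangle\ge\int f|\nabla\psi|^2+\int\Big(\tfrac14(-2\Delta f+Rf)+m_*^2f\Big)|\psi|^2\ge\omega^2\|\psi\|_f^2 .
\]
Since $f$ is bounded and $C_c^\infty$ is a core, the outer inequality holds on the domain of $H^2$. Differentiating in $t$ shows that $\|e^{-tH^2}\psi\|_f\le e^{-t\omega^2}\|\psi\|_f$. By Schwarz's inequality,
\begin{align*}
\re\langle f\psi,|H|\psi\rangle
&=\frac1{2\sqrt\pi}\int_0^\infty\re\langle f\psi,(1-e^{-tH^2})\psi\rangle\,\frac{dt}{t^{3/2}}\\
&\ge\frac{\|\psi\|_f^2}{2\sqrt\pi}\int_0^\infty(1-e^{-t\omega^2})\,\frac{dt}{t^{3/2}}=\omega\|\psi\|_f^2 .
\end{align*}
This extends to the domain of $H$ by continuity. Summing as in (\ref{diag}), now with arbitrary $n_j>0$, gives $\int f\mu_\Gamma\ge\omega\int f\rho$. Then (\ref{constraint}) gives (\ref{komar}).
\end{proof}

\begin{lm}[Coercivity]\label{gap}
Consider no-pair data such that $R\ge-4m_*^2$, or such that $\E_2\ge0$ on $\D$. Then $\E_2$ is coercive on $\D$.
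\end{lm}

\begin{proof}
Suppose not. We claim that there is a function $f\in\D$ as in Lemma \ref{weight}. If $\E_2$ takes a negative value, then $R\ge-4m_*^2$ and we use (V1). Otherwise there are $h_n$ with $\|\nabla h_n\|=1$ and $\E_2(h_n)\to0$. The functional $\int Rh^2$ is weakly continuous on $\D$, since $R\in L^{3/2}$. So a weak limit point $h$ is nonzero and has $\E_2(h)=0$. Then $f=|h|$ is a minimizer. It solves the equation with $\kappa=0$, and is therefore smooth, bounded and positive.

By (\ref{komar}), $\int Rf\ge0$. Test the equation for $f$ with $f_\epsilon=\min\{f,\epsilon\}$:
\[
2\|\nabla f_\epsilon\|^2\le-\int Rff_\epsilon\le\int Rf\,(\epsilon-f_\epsilon)
\le\epsilon\,\|R\|_{L^{6/5}(\{f<\epsilon\})}\,\|f_\epsilon\|_6 .
\]
The sets $\{f<\epsilon\}$ decrease to the empty set as $\epsilon\to0$. By the Sobolev inequality, $\|f_\epsilon/\epsilon\|_6\to0$. But $f_\epsilon/\epsilon$ increases to $1$, a contradiction.
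\end{proof}

In case (a), Lemma \ref{gap} shows directly that $\E_2$ is coercive. In case (b), consider the set of $s$ for which $\E_2\ge0$ on $\D$. It contains $0$ and is closed. It is also open, because at each of its points $\E_2$ is coercive by Lemma \ref{gap}, and coercivity is stable under small changes of $g$ in the uniform norm and of $R$ in $L^{3/2}$. So it contains $s=1$, and $\E_2$ is coercive in this case too.

Let $u$ be the minimizer of $\E_2$ on $h_0+\D$, given by (V2). For $0<\epsilon<1$ the function $k_\epsilon=\min\{u/\epsilon,1\}$ lies in $h_0+\D$. Testing the equation for $u$ with $u-k_\epsilon\in\D$ gives
\[
\E_2(u)=\int\big(2\nabla u\cdot\nabla k_\epsilon+Ruk_\epsilon\big)\ge\int Ruk_\epsilon .
\]
Let $\epsilon\to0$ and apply Lemma \ref{weight} with $f=u$ and $\kappa=0$:
\[
\E_2(u)\ge\int Ru\ge16\pi G\,m_*\int u\rho=:\Theta .
\]
Lemma \ref{conformal}, with $a=2$, gives (\ref{secondbound}) and the case of equality. \qed

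\appendix
\section{Appendix: The Mass and the Forms $\E_a$}

We use the classical positive mass theorem in the following form \cite{SY,Witten,Bartnik}. If $(\Sigma,g)$ is as in Section \ref{basic} and $R\ge0$, then each end has $M\ge0$, with equality only for Euclidean space. The next lemma is the usual conformal argument, included for completeness.

\begin{lm}\label{conformal}
Let $a<8$ and $\Theta\ge0$. Assume that $\E_a\ge0$ on $\D$ and $\E_a\ge\Theta$ on $h_0+\D$. Then
\[
16\pi GM\ge2\pi(8-a)\,\mathcal C+\Theta ,
\]
and $M=0$ only for Euclidean space.
\end{lm}

\begin{proof}
The form $\E_8$ is coercive on $\D$. For $\epsilon\ge0$ let $\phi_\epsilon$ be its minimizer on $h_0+\epsilon(1-h_0)+\D$. As in (V2), $\phi_\epsilon$ is positive and solves $8\Delta\phi_\epsilon=R\phi_\epsilon$. It depends affinely on $\epsilon$. By the weighted elliptic estimates in \cite{Bartnik}, $\phi_\epsilon$ approaches its limit in each end like $r^{-\tau'}$ for some $\tau'>1/2$, with the corresponding decay of derivatives.

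For $\epsilon>0$ the metric $\phi_\epsilon^4g$ is thus complete, asymptotically flat and scalar flat. Its mass in the chosen end is $M-(2\pi G)^{-1}\lim\oint\partial_r\phi_\epsilon$, and this is nonnegative. By the divergence theorem,
\[
16\pi GM\ge8\lim\oint\partial_r\phi_\epsilon=\int\big(8\nabla\phi_\epsilon\cdot\nabla h_0+R\phi_\epsilon h_0\big).
\]
As $\epsilon\to0$ the right side tends to $\E_8(\phi_0)$, because $\phi_0-h_0\in\D$. Hence
\[
16\pi GM\ge\E_8(\phi_0)=(8-a)\|\nabla\phi_0\|^2+\E_a(\phi_0)\ge2\pi(8-a)\,\mathcal C+\Theta .
\]
If $M=0$, then $\phi_0$ is constant. So $R=0$, and the classical theorem applies.
\end{proof}

\section{Appendix: Negative Mass at the Planck Scale}\label{negative}

We prove Theorem \ref{third}. The idea is to superpose a large multiple of a harmonic spinor, which costs almost no energy when $m$ is small, with a small correction of positive energy. The interference term can be made equal to any compactly supported divergence. It can therefore move energy to wherever the metric requires it.

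\subsection{The metric}

Hitchin \cite{Hitchin} showed that some left invariant metric $g_0$ on $S^3=SU(2)$ has nonzero harmonic spinors. Let $\chi_j^0$ be an orthonormal basis of them. By homogeneity, $\sum_j|\chi_j^0|^2$ is a positive constant.

Let $y$ be normal coordinates at a point $p$. Choose a smooth $\varphi>0$ on $\Sigma=S^3\setminus\{p\}\cong\R^3$ which near $p$ equals $|y|^{-1}(1-|y|-|y|^{3/2})$, and put $g=\varphi^4g_0$. In the coordinates $x=y/|y|^2$, $r=|x|$,
\[
g_{ij}=(1-r^{-1}-r^{-3/2})^4\big(\delta_{ij}+O(r^{-2})\big),
\]
with the corresponding decay of derivatives. Hence $g$ is asymptotically flat, with
\[
GM=-2,\qquad R=6r^{-7/2}+O(r^{-4}).
\]
Let $\langle r\rangle\ge1$ be a smooth function on $\Sigma$ that equals $r$ near infinity.

The integral of $R$ over a large compact region equals $\int(8|\nabla\varphi|^2+R_{g_0}\varphi^2)$, computed in $g_0$, plus a boundary term. Adding to $\varphi$ a small, rapidly oscillating function of compact support makes this as large as we please. So we may assume that $\int_\Sigma R>0$.

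Since also $R>0$ near infinity, there is a smooth $w>0$ which equals $R$ outside a compact set and has the same integral as $R$. By de Rham's theorem there is a smooth vector field $V$ of compact support with
\begin{equation}\label{split}
R=\dv V+w,\qquad w\ge c\,\langle r\rangle^{-7/2}.
\end{equation}

By conformal covariance the spinors $\chi_j=\varphi^{-2}\chi_j^0$ satisfy $D\chi_j=0$ in the metric $g$. They are $O(r^{-2})$, and hence square integrable. Define the compactly supported spinors
\[
\eta_j=\frac{i\,(\sigma\cdot V)\chi_j}{\sum_k|\chi_k|^2}.
\]
With pointwise inner products, $\langle\chi_j,D\eta_j\rangle$ is the divergence of the vector field with components $\langle\chi_j,-i\sigma_k\eta_j\rangle$. Therefore
\begin{equation}\label{div}
\sum_j\re\langle\chi_j,D\eta_j\rangle=\dv V .
\end{equation}

\subsection{The fermions}

Put $\varepsilon(s)=\sqrt{s^2+m^2}$ and $A(s)=s/(\varepsilon(s)+m)$, with $A(0)=0$ if $m=0$. Define
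\[
\xi_j=\big(A(D)\eta_j,\ A(D)^2\eta_j\big).
\]
One checks from (\ref{dirac}) that $H\xi_j=\varepsilon(D)\xi_j$, so $\xi_j$ is in the range of $P^+$. The upper component of $(H+m)\xi_j$ is $D\eta_j$. Also $H(\chi_j,0)=m(\chi_j,0)$. Hence, for $t>0$, the spinors
\[
\psi_j=t\,(\chi_j,0)+t^{-1}\xi_j
\]
lie in the range of $P^+$. By (\ref{div}) their total energy density is
\begin{equation}\label{density}
\sum_j\re\langle\psi_j,H\psi_j\rangle=\dv V+t^2m\sum_j|\chi_j|^2+t^{-2}\sum_j\re\langle\xi_j,H\xi_j\rangle .
\end{equation}
To control the last term we use the finite propagation method of Cheeger, Gromov and Taylor \cite{CGT}.

\begin{lm}\label{decay}
Let $\eta\in C_c^\infty$ and $n\in\{0,1\}$. Let $F(0)=0$ and $|F^{(k)}(s)|\le|s|^{n-k}$ for $s\ne0$ and $0\le k\le3$. Then $|F(D)\eta|\le C\langle r\rangle^{-3/2-n}$, with $C$ independent of $F$.
\end{lm}

\begin{proof}
On compact sets this follows from elliptic regularity, since $\|(1+D^2)F(D)\eta\|\le C$.

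Let $r=|x|$ be large and $d=r/4$. Take a Schwartz function $\zeta$ with $\int\zeta=1$ whose Fourier transform is supported in $[-1,1]$ and is constant near $0$. Put $\zeta_d(s)=d\,\zeta(ds)$. The group $e^{i\tau D}$ propagates with unit speed, so $(F*\zeta_d)(D)\eta$ vanishes on the coordinate ball of radius $d$ about $x$.

The remainder $F_d=F-F*\zeta_d$ satisfies
\[
|F_d(s)|\le Cd^{-n}(1+d|s|)^{-2}.
\]
By scaling it suffices to check this for $d=1$. It is then obvious for $|s|\le2$. For $|s|>2$ it follows from Taylor's formula with third order remainder, because the moments of $\zeta$ of positive order vanish.

Thus $\vartheta=F_d(D)\eta$ obeys $\|\vartheta\|+d^2\|D^2\vartheta\|\le Cd^{-n}$, and $\vartheta=F(D)\eta$ on the ball. The interior elliptic estimate, rescaled to this ball, gives
\[
|\vartheta(x)|\le Cd^{-3/2}\big(\|\vartheta\|+d^2\|D^2\vartheta\|\big)\le Cd^{-3/2-n}.\qedhere
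\]
\end{proof}

The functions $A$ and $A^2$ are homogeneous of degree $0$ in $(s,m)$, and $\varepsilon A$ and $\varepsilon A^2$ are homogeneous of degree $1$ and bounded by $|s|$. All four are smooth for $(s,m)\ne0$, $m\ge0$. So fixed multiples of them satisfy the hypothesis of Lemma \ref{decay}, uniformly in $m\ge0$. Hence
\[
|\xi_j|\le C\langle r\rangle^{-3/2},\qquad |H\xi_j|\le C\langle r\rangle^{-5/2}.
\]
The last two terms of (\ref{density}) are therefore at most $C(t^2m+t^{-2})\langle r\rangle^{-4}$. By (\ref{split}), we can fix $t$ so large that
\begin{equation}\label{below}
\sum_j\re\langle\psi_j,H\psi_j\rangle<R\qquad\text{everywhere, whenever }m\le t^{-4}.
\end{equation}

Let $\mathcal T$ be time reversal, that is, the parallel antiunitary map on spinors which anticommutes with each $\sigma_k$. It commutes with $H$, preserves the energy density and reverses the momentum density. The operator
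\[
\gamma=\tfrac12\sum_j\big(|\psi_j\rangle\langle\psi_j|+|\mathcal T\psi_j\rangle\langle\mathcal T\psi_j|\big)
\]
thus has the energy density in (\ref{below}) and zero momentum density. Its trace is bounded uniformly in $m$.

\subsection{Scaling}

Now let $G$ and the physical mass $m$ be given. Replace $g$ by $L^2g$. The Dirac Hamiltonian with mass $m$ is then unitarily equivalent to $L^{-1}$ times the old one with mass $Lm$. Under this equivalence $R$ is multiplied by $L^{-2}$ and energy densities by $L^{-4}$. Take $\gamma$ as above, for the mass $Lm$, and set
\[
\Gamma=\frac{L^2}{16\pi G}\,\gamma,\qquad L=c'\min\{\sqrt G,\,1/m\}.
\]
If the universal constant $c'$ is small enough, then $Lm\le t^{-4}$ and $\Tr\Gamma\le1$. In particular $0\le\Gamma\le P^+$.

By (\ref{below}), $\mu_0=R/16\pi G-\mu_\Gamma$ is positive, and we take it as the density of the dust. Both constraints then hold with $K=0$. The data are bounded at a fixed multiple of $L$, and $M=-2L/G<0$. \qed

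\end{document}
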